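\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathrsfs}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}
\newcommand{\fhi}{\varphi}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\bid}{^{**}}
\newcommand{\inv}{^{-1}}
\newcommand{\hb}{\mathrm{H}_\mathrm{b}}
\newcommand{\tc}{\textup{C}}
\newcommand{\tm}{\textup{M}}
\newcommand{\step}[1]{\medskip\noindent #1}

\begin{document}
\title{Topological amenability and free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Monod's characterisations of topological amenability by bounded cohomology, relative injectivity and invariant means. It rests on the fact that $C(X,V)$ is the free module of type~C over the Banach space $V$.
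\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Johnson's memoir~\cite{Johnson} shows that amenability of a group can be read off from its bounded cohomology with dual coefficients. Monod~\cite{MonodNote} and, independently, Brodzki--Niblo--Nowak--Wright~\cite{BNNW} extended this to actions on compact spaces. Monod's theorem lists ten equivalent conditions, and the aim of this note is to prove all of it by more elementary means.

The proof in~\cite{MonodNote} draws on Grothendieck's theory of tensor products and integral operators, on a limit of asymptotically equivariant operators, on the long exact sequence in bounded cohomology, on the approximation arguments of Goldstine and Mazur, and on lattice operations in biduals. The proof in~\cite{BNNW} concerns countable groups and does not address relative injectivity. It also uses the long exact sequence and the Goldstine--Mazur argument. The recent account in~\cite[Theorem~2.8]{Awazu} refers back to~\cite{MonodNote} in both directions.

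None of these tools is needed. We use only partitions of unity, the Banach--Alaoglu theorem and the Hahn--Banach theorem.

\subsection{Topological amenability}
Throughout, $G$ is a discrete group of any cardinality, acting by homeomorphisms on a non-empty compact Hausdorff space $X$. Banach spaces are real. A \emph{Banach $G$-module} is a Banach space on which $G$ acts by linear isometries. A \emph{$C(X)$-module} is a Banach space $E$ with a unital action of $C(X)$ such that $\|\fhi u\|\leq\|\fhi\|\,\|u\|$. A \emph{$(G,X)$-module} carries both structures, subject to $g(\fhi u)=(g\fhi)(gu)$.

\begin{defn*}[\cite{MonodNote}]
A $C(X)$-module $E$ has \emph{type}~\tm, respectively \emph{type}~\tc, if
$$\sum_i\|\fhi_i u\|\leq\Big\|\sum_i\fhi_i\Big\|\,\|u\|,\qquad\text{respectively}\qquad
\Big\|\sum_i\fhi_i u_i\Big\|\leq\Big\|\sum_i\fhi_i\Big\|\,\max_i\|u_i\|,$$
for all finite families $\fhi_i\geq0$ in $C(X)$ and all $u,u_i\in E$.
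\end{defn*}

Write $\sA=C(X,\ell^1G)$, and let $\Sigma\colon\sA\to C(X)$ be summation over $G$. The remaining terms are defined below.

\begin{thm*}[Monod]
The following ten conditions are equivalent. In them, $V$ and $W$ range over all Banach $G$-modules.
\begin{enumerate}
\item $G$ acts topologically amenably on $X$.\label{amen}
\item $\hb^n(G,C(X,V)\bid)=0$ for all $V$ and all $n\geq1$.\label{vanC}
\item $\hb^n(G,\sI(C(X),W)^*)=0$ for all $W$ and all $n\geq1$.\label{vanI}
\item $\hb^n(G,E^*)=0$ for all $(G,X)$-modules $E$ of type~\tm{} and all $n\geq1$.\label{vanM}
\item At least one of \eqref{vanC}, \eqref{vanI}, \eqref{vanM} is satisfied in degree $n=1$.\label{van1}
\item All the modules $C(X,V)\bid$ are relatively injective.\label{injC}
\item All the modules $\sI(C(X),W)^*$ are relatively injective.\label{injI}
\item All dual $(G,X)$-modules of type~\tc{} are relatively injective.\label{inj}
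\item Some $G$-invariant $m\in\sA\bid$ satisfies $\Sigma\bid m=1_X$.\label{mean}
\item Some $G$-invariant, positive $m\in\sA\bid$ of norm one satisfies $\Sigma\bid m=1_X$.\label{meanpos}
\end{enumerate}
\end{thm*}

Two points account for the simplification.

\medskip
a.~The module $C(X,V)$ is \emph{free} among modules of type~\tc{} (Lemma~\ref{free}). For $V=\ell^1G$, this turns the element $m$ of~\eqref{meanpos} into an averaging operator on every dual module of type~\tc, and the properties of that operator follow from uniqueness. Applied to a bidual, the same lemma yields what we need about integral operators.

\medskip
b.~Condition~\eqref{mean} says that a system of linear equations has a solution in a bidual. Every finite subsystem then has approximate solutions in $\sA$, simply because no functional obstructs them. One normalisation turns these into the maps required for amenability.

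\medskip
Several ingredients are inherited. Averaging against a mean, and the cocycle $\delta_h-\delta_g$, go back to Johnson; both were adapted to actions in~\cite{BNNW}. The explicit passage from a primitive of this cocycle to $m$ is also in~\cite{Awazu}. Point~b is a variant of Day's argument~\cite{Day}, close to the use of Hahn--Banach in~\cite[Theorem~8]{BNNW2}, and the normalisation is standard. Modules of type~\tc{} are known in the theory of Banach bundles as locally convex modules~\cite{Gierz}. Lemma~\ref{free} is an elementary fact about them, proved by the classical partition of unity argument, and its case $V=\ell^1G$ is close to~\cite[\S\,2.3]{MonodNote}. We claim only its use to organise the proof.

\section{Context}
Duals carry the actions $\langle g\xi,u\rangle=\langle\xi,g\inv u\rangle$ and $\langle\fhi\xi,u\rangle=\langle\xi,\fhi u\rangle$. On maps from a $G$-set to a Banach $G$-module, $G$ acts by $(gf)(x)=gf(g\inv x)$. A \emph{$G$-morphism} is a bounded equivariant linear map.

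\subsection{$G$-modules and cohomology}
The groups $\hb^n(G,E)$ are the cohomology of the complex of bounded equivariant maps $G^{n+1}\to E$, where the differential $d$ is the alternating sum of the omissions of one variable.

A Banach $G$-module $E$ is \emph{relatively injective} if the following holds. Whenever $A\subseteq B$ are Banach $G$-modules and $\sigma\colon B\to A$ is a contractive linear projection, not necessarily equivariant, every $G$-morphism $\alpha\colon A\to E$ extends to a $G$-morphism $B\to E$ of the same norm.

By a \emph{mean} on $E$ we understand a contractive $G$-morphism $P\colon\ell^\infty(G,E)\to E$ that sends each constant function to its value. The next lemma is standard (see~\cite{MonodBook}); we include its proof.

\begin{lem}\label{means}
A Banach $G$-module $E$ is relatively injective if and only if it has a mean. In that case $\hb^n(G,E)=0$ for all $n\geq1$.
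\end{lem}

\begin{proof}
Evaluation at the identity projects $\ell^\infty(G,E)$ contractively onto the constants. If $E$ is relatively injective, we can therefore extend $\mathrm{id}_E$ to a mean. Conversely, given a mean $P$ and data $\alpha,\sigma$ as above, put
\begin{equation}\label{ext}
\beta(b)=P\big(g\mapsto g\,\alpha\sigma(g\inv b)\big).
\end{equation}
The function being averaged depends linearly and equivariantly on $b$, is bounded by $\|\alpha\|\,\|b\|$, and is the constant $\alpha(b)$ when $b\in A$. Thus $\beta$ is the required extension.

If $c$ is an $n$-cocycle, then $b(g_1,\dots,g_n)=P\big(g\mapsto c(g,g_1,\dots,g_n)\big)$ is bounded and equivariant. The identity $dc(g,g_0,\dots,g_n)=0$ shows that $db(g_0,\dots,g_n)$ is the mean of the constant $c(g_0,\dots,g_n)$. Hence $db=c$.
\end{proof}

\subsection{$C(X)$-modules}
Type~\tm{} is a bound on the norm of the operator $u\mapsto(\fhi_iu)_i$ from $E$ to a finite $\ell^1$-sum of copies of $E$. Type~\tc{} is the same bound for the operator $(u_i)_i\mapsto\sum_i\fhi_iu_i$ from a finite $\ell^\infty$-sum to $E$. The adjoint of either operator is the other one for $E^*$, so \emph{the dual of a module of either type has the other type}.

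For any Banach space $V$, the module $C(X,V)$ has type~\tc, by the triangle inequality at each point. Thus $C(X,V)^*$ has type~\tm{} and $C(X,V)\bid$ has type~\tc. We write $\fhi\otimes v$ for the map $x\mapsto\fhi(x)v$.

\begin{lem}[Freeness]\label{free}
The elements $\fhi\otimes v$ span a dense subspace of $C(X,V)$. If $E$ has type~\tc{} and $S\colon V\to E$ is a bounded operator, there is a unique bounded operator
$$\widetilde S\colon C(X,V)\longrightarrow E\qquad\text{with}\qquad\widetilde S(\fhi\otimes v)=\fhi\,Sv,$$
and $\|\widetilde S\|\leq\|S\|$.
\end{lem}

\begin{proof}
Direct the finite covers $\sU$ of $X$ by non-empty open sets under refinement. For each $\sU$, choose points $x_U\in U$ and a subordinate partition of unity $(\fhi_U)_{U\in\sU}$. For any continuous map $f$ from $X$ to a Banach space,
\begin{equation}\label{riemann}
\sum_{U\in\sU}\fhi_U\otimes f(x_U)\longrightarrow f\quad\text{uniformly},
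\end{equation}
since the error is at most the largest oscillation of $f$ on a member of $\sU$. This gives density, and hence uniqueness.

The operators $S_\sU f=\sum_U\fhi_U\,Sf(x_U)$ have norm at most $\|S\|$ because $E$ has type~\tc. Applying~\eqref{riemann} to $\fhi$, we get
$$S_\sU(\fhi\otimes v)=\Big(\sum_U\fhi(x_U)\fhi_U\Big)Sv\longrightarrow\fhi\,Sv.$$
A bounded net of operators that converges on a dense subspace converges everywhere. Its limit is $\widetilde S$.
\end{proof}

\subsection{Integral operators}
An operator $T\colon C(X)\to W$ is \emph{integral} if there is a bounded functional on $C(X,W^*)$ taking the value $\langle w,T\fhi\rangle$ on $\fhi\otimes w$ for all $\fhi\in C(X)$ and $w\in W^*$. The norm of $T$ in the space $\sI(C(X),W)$ of integral operators is the norm of that functional. (This is the definition of~\cite{Grothendieck}, with the injective tensor product written as $C(X,W^*)$.)

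Thus $\sI(C(X),W)$ is the closed submodule of $C(X,W^*)^*$ formed by those $\xi$ for which every $\xi(\fhi\otimes\cdot)$ lies in $W\subseteq W\bid$. In particular it has type~\tm.

\begin{cor}\label{integral}
For every Banach $G$-module $V$, we have $\sI(C(X),V^*)\cong C(X,V)^*$ isometrically and equivariantly.
\end{cor}

\begin{proof}
Restriction from $C(X,V\bid)$ to $C(X,V)$ is a contractive $G$-morphism $\sI(C(X),V^*)\to C(X,V)^*$. It is injective, since it retains all the numbers $\langle T\fhi,v\rangle$.

Let $\xi\in C(X,V)^*$, let $j\colon V\to C(X,V)$ be the inclusion of the constants, and put $T\fhi=j^*(\fhi\xi)$. Apply Lemma~\ref{free} to $S=j\bid\colon V\bid\to C(X,V)\bid$. The functional $f\mapsto\langle\widetilde Sf,\xi\rangle$ on $C(X,V\bid)$ has norm at most $\|\xi\|$, and its value on $\fhi\otimes w$ is $\langle j\bid w,\fhi\xi\rangle=\langle w,T\fhi\rangle$. So $T$ is integral, has norm at most $\|\xi\|$, and restricts to $\xi$.
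\end{proof}

The classes of coefficients in the theorem are therefore nested:
\begin{equation}\label{nested}
\big\{C(X,V)\bid\big\}\subseteq\big\{\sI(C(X),W)^*\big\}\subseteq\big\{E^*: E\text{ of type \tm}\big\}\subseteq\big\{\text{dual modules of type \tc}\big\}.
\end{equation}

\section{Characterisations of amenability}
The action is \emph{topologically amenable} if $\sA$ contains a net $(\mu_j)$ of maps with values in the probability measures on $G$ such that $\|g\mu_j-\mu_j\|\to0$ for each $g\in G$. An element of $\sA\bid$ is \emph{positive} if it is non-negative on all positive functionals on $\sA$.

\subsection{Proofs}
We go once around the cycle
$$\eqref{amen}\Rightarrow\eqref{meanpos}\Rightarrow\eqref{inj}\Rightarrow\eqref{van1}\Rightarrow\eqref{mean}\Rightarrow\eqref{amen},$$
collecting the other five conditions at the third arrow.

\step{\eqref{amen}$\Rightarrow$\eqref{meanpos}.}
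Let $m$ be a weak-* cluster point of $(\mu_j)$ in the unit ball of $\sA\bid$. It is positive. Since $\Sigma\bid$ and each $g\in G$ are weak-* continuous, $m$ is invariant and $\Sigma\bid m=1_X$. The last equality forces $\|m\|=1$.

\step{\eqref{meanpos}$\Rightarrow$\eqref{inj}.}
Let $E=Y^*$ be a dual $(G,X)$-module of type~\tc. The adjoint of the inclusion $Y\to Y\bid$ is a contractive $G$-morphism $\pi\colon E\bid\to E$ that is the identity on $E$. A function $f\in\ell^\infty(G,E)$ is the same as an operator $\ell^1G\to E$, with the same norm. Lemma~\ref{free} extends it to $\widetilde f\colon\sA\to E$, where $\widetilde f(\fhi\otimes\delta_g)=\fhi f(g)$. Define
$$Pf=\pi\big(\widetilde f\,\bid m\big).$$
Then $\|Pf\|\leq\|f\|$. By uniqueness, that is, by comparing values on the elements $\fhi\otimes\delta_g$, the map $f\mapsto\widetilde f$ is linear and
$$\widetilde{hf}=h\circ\widetilde f\circ h\inv\quad(h\in G),\qquad\qquad\widetilde u=\rho_u\circ\Sigma\quad(u\in E).$$
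Here $u$ is viewed as a constant function on $G$, and $\rho_u\colon C(X)\to E$ is the map $\fhi\mapsto\fhi u$. Since $h\inv m=m$, the first identity gives $P(hf)=hPf$. Since $\Sigma\bid m=1_X$, the second gives $Pu=u$. So $P$ is a mean, and Lemma~\ref{means} applies.

\step{\eqref{inj}$\Rightarrow$\eqref{injI}$\Rightarrow$\eqref{injC}$\Rightarrow$\eqref{vanC} and \eqref{inj}$\Rightarrow$\eqref{vanM}$\Rightarrow$\eqref{vanI}$\Rightarrow$\eqref{vanC}$\Rightarrow$\eqref{van1}.}
These follow from the inclusions~\eqref{nested} and Lemma~\ref{means}.

\step{\eqref{van1}$\Rightarrow$\eqref{mean}.}
Let $\ell^1_0G\subseteq\ell^1G$ consist of the functions of sum zero, and let $\iota$ be the inclusion of $\sA_0=C(X,\ell^1_0G)$ in $\sA$. By~\eqref{nested}, each alternative in~\eqref{van1} gives $\hb^1(G,\sA_0\bid)=0$. View $\delta_g$ as a constant map on $X$. The cocycle $(g,h)\mapsto\delta_h-\delta_g$ then equals $b(h)-b(g)$ for some equivariant $b\colon G\to\sA_0\bid$. Hence
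$$m=\delta_g-\iota\bid b(g)$$
does not depend on $g$. As the right hand side is equivariant in $g$, the element $m$ is invariant. Finally $\Sigma\bid m=1_X$, because $\Sigma\iota=0$.

\step{\eqref{mean}$\Rightarrow$\eqref{amen}.}
Fix a finite set $F\subseteq G$ and $0<\varepsilon\leq1/2$, and consider
$$T\colon\sA\longrightarrow C(X)\oplus\sA^F,\qquad Ta=\big(\Sigma a,\ (ga-a)_{g\in F}\big).$$
By assumption $T\bid m=(1_X,0)$. A functional $\lambda$ that vanishes on $T\sA$ therefore satisfies $\lambda(1_X,0)=\langle m,T^*\lambda\rangle=0$. By Hahn--Banach, $(1_X,0)$ lies in the norm closure of $T\sA$. So there is $a\in\sA$ with
$$\|\Sigma a-1_X\|\leq\varepsilon\qquad\text{and}\qquad\|ga-a\|\leq\varepsilon\quad(g\in F).$$
In particular $\|a(x)\|_1\geq1/2$ for all $x$.

For non-zero $p\in\ell^1G$, let $N(p)$ be the probability measure $|p|/\|p\|_1$. The map $N$ is equivariant, and
$$\|N(p)-N(q)\|_1\ \leq\ \frac{\big\||p|-|q|\big\|_1+\big|\|q\|_1-\|p\|_1\big|}{\|p\|_1}\ \leq\ \frac{2\|p-q\|_1}{\|p\|_1}.$$
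Thus $\mu=N\circ a$ is continuous, takes values in the probability measures, and satisfies $\|g\mu-\mu\|\leq4\varepsilon$ for $g\in F$. Letting $F$ and $\varepsilon$ vary gives the required net. The theorem is proved.\qed

\section{Various remarks}
The first two remarks recover the supplements to the theorem stated in~\cite{MonodNote}. The third is a by-product of freeness.

\subsection{The conditions on $m$}
In~\eqref{mean}, the function $1_X$ may be replaced by any nowhere vanishing $s\in C(X)$. Indeed, take $\varepsilon\leq\frac12\min|s|$ in the last step above; the final bound becomes $4\varepsilon/\min|s|$. The norm condition may be dropped from~\eqref{meanpos}, since the resulting statement lies between~\eqref{meanpos} and~\eqref{mean}.

\subsection{Locally compact groups}
The implication \eqref{amen}$\Rightarrow$\eqref{inj} holds, with the same proof, for a continuous action of a second countable locally compact group $G$. In that setting amenability is equivalent~\cite[Proposition~2.2]{AD} to the existence of a net $k_j\geq0$ in $C_c(X\times G)$ such that
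$$\int_Gk_j(x,t)\,dt\to1\qquad\text{and}\qquad\int_G|k_j(gx,gt)-k_j(x,t)|\,dt\to0$$
uniformly for $x\in X$ and for $g$ in compact sets, where $dt$ is a left Haar measure. A weak-* cluster point $m\in C(X,L^1G)\bid$ of this net is invariant, has norm one and integrates to $1_X$.

A bounded continuous map $f\colon G\to E$ defines an operator $L^1G\to E$ by integration. So Lemma~\ref{free}, with $V=L^1G$, and the formula $Pf=\pi(\widetilde f\,\bid m)$ give a mean on such maps. Relative injectivity is now tested only on modules $A,B$ with norm-continuous orbit maps~\cite[\S\,4.1]{MonodBook}. The function averaged in~\eqref{ext} is then continuous, and~\eqref{ext} again provides the extension.

\subsection{The three classes of coefficients}
Let $E$ be a dual $(G,X)$-module of type~\tc. Lemma~\ref{free}, applied to $S=\mathrm{id}_E$, gives a contractive $G$-morphism $\widetilde S\colon C(X,E)\to E$. Then $\pi\circ\widetilde S\bid$ is a contractive equivariant left inverse of the inclusion $E\to C(X,E)\bid$. So every module in the largest class of~\eqref{nested} is a retract of one in the smallest.

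Consequently \eqref{vanC}, \eqref{vanI} and~\eqref{vanM} are equivalent in each degree separately, and \eqref{injC}, \eqref{injI} and~\eqref{inj} are equivalent, for a reason that does not involve amenability at all.

\end{document}
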